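\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Fh}{\widehat{\mathcal{F}}}
\newcommand{\Arr}{\mathsf{Arr}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Z}{\mathbb{Z}}

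\begin{document}

\title[Derived torsion theories without protoadditivity]{Derived torsion theories and higher coverings without protoadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everaert and Gran obtained a chain of derived torsion theories from a torsion theory with a protoadditive reflector and a normality property. We show that, in their setting, every torsion theory induces such a chain, in suitable categories of higher extensions. These can be taken to contain all higher extensions precisely when the reflector is locally protoadditive. When there are enough projectives, every admissible (normal epi)-reflection induces a full tower of admissible Galois structures. Without projectives this can fail, even for a torsion theory in a locally presentable semi-abelian category. In the semi-abelian case, the higher Hopf formulae of an arbitrary torsion theory are shown to give the torsion-free reflections of the homology objects relative to its Birkhoff hull.
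\end{abstract}

\maketitle

\section*{Introduction}

Higher dimensional Galois theory rests on an iteration. A reflection $F\colon\Ac\to\Fc$ determines a class of central extensions. If these form an admissible reflective subcategory of the category of extensions, they determine double central extensions, and so on. For a Birkhoff subcategory of a semi-abelian category the process never stops, and it leads to the higher Hopf formulae \cite{EGV}.

Everaert and Gran \cite{EG} found that the same is true of certain torsion theories. Let $\Ac$ be a homological category which is \emph{descent-exact}: its normal epimorphisms are effective descent morphisms. Let $(\Tc,\Fc)$ be a torsion theory in $\Ac$, with reflector $F$ and radical $T$, and consider the conditions
\begin{enumerate}
\item[(P)] $F$ is \emph{protoadditive}, that is, it preserves split short exact sequences;
\item[(N)] $T(K)$ is normal in $A$ whenever $K$ is normal in $A$.
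\end{enumerate}
Their main theorem \cite[Theorem 4.11]{EG} says that, under (P) and (N), the $n$-fold normal extensions form a torsion-free subcategory of the category $\Ext^n$ of $n$-fold extensions. Moreover, an $n$-fold extension $A$ is normal exactly when the intersection $\K A$ of the kernels of its initial arrows lies in $\Fc$.

The most general later construction known to us in this setting is due to Duckerts-Antoine \cite{DA}. He obtains a tower of Galois structures of higher normal extensions whenever
\begin{enumerate}
\item[(D)] $F$ preserves pullbacks of split epimorphisms along normal epimorphisms.
\end{enumerate}
This covers Birkhoff reflectors and protoadditive ones, but it leaves out an example as basic as the reflection of groups onto torsion-free groups. For torsion theories of the latter kind, where every object is a quotient of a torsion-free one, the central extensions were described in \cite{EG2}, in dimension one and assuming (N).

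Our purpose is to treat \emph{all} torsion theories. Condition (D) turns out to be necessary if one iterates normal extensions (Proposition \ref{normalD}), so we iterate central extensions, also called coverings. For any class $\Xc$ of objects, let $\Cov^n(\Xc)$ consist of the $n$-fold extensions which are locally pulled back from $\Xc$ (Definition \ref{defcov}). Write $\Fh$ for the class of normal quotients of objects of $\Fc$. Call $F$ \emph{locally protoadditive} if every split short exact sequence has a pullback, along some normal epimorphism, which $F$ preserves.

\begin{thmA}
Let $(\Tc,\Fc)$ be any torsion theory in a descent-exact homological category, and let $n\geq1$.
\begin{enumerate}
\item $\Cov^n(\Fc)$ is a torsion-free subcategory of $\Cov^n(\Fh)$. It consists of those $A\in\Cov^n(\Fh)$ for which $\K A\in\Fc$.
\item $\Cov^n(\Fc)$ is torsion-free in the whole of $\Ext^n$ if and only if $F$ is locally protoadditive. In this case $\Cov^n(\Fc)=\{A\in\Ext^n\mid\K A\in\Fc\}$, and \textup{(N)} holds.
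\item The normal extensions form a torsion-free subcategory of $\Ext^1$ if and only if $F$ is protoadditive. In this case coverings and normal extensions agree in all dimensions.
\end{enumerate}
\end{thmA}

Parts (2) and (3) contain the theorem of Everaert and Gran and determine its exact range. For instance, the condition in (2) holds for every torsion theory of groups. The next result concerns the tower itself, and is not restricted to torsion theories.

\begin{thmB}
Let $\Fc$ be any admissible (normal epi)-reflective subcategory of a descent-exact homological category with enough projectives. For every $n$, the category $\Cov^n(\Fc)$ is an admissible reflective subcategory of $\Ext^n$, and the associated central extensions are the objects of $\Cov^{n+1}(\Fc)$.
\end{thmB}

Without projectives we give an exact criterion for reflectivity, and we prove that reflectivity is the only obstruction to building the tower. This obstruction does occur, for a torsion theory in a locally presentable semi-abelian category (Example \ref{sheaves}).

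\begin{thmC}
Let $\Ac$ be semi-abelian with enough projectives, and let $\Fc$ be a torsion-free subcategory of $\Ac$, or of a Birkhoff subcategory of $\Ac$. Then $\Fh$ is a Birkhoff subcategory, and for every $n$-fold projective presentation $P$ of an object $G$,
\[
\frac{\K P\cap T(P_{\tp})}{[P]_{\Fc}}\cong F\bigl(H_{n+1}(G,\Fh)\bigr).
\]
Here $P_{\tp}$ is the initial vertex of $P$, and $[P]_{\Fc}$ is the subobject of $P_{\tp}$ which is divided out by the reflection into $\Cov^n(\Fc)$.
\end{thmC}

Several ingredients come from earlier work. The description of higher coverings by spans, which we take as a definition, is due to Renaud and Van der Linden \cite{RV}, who established it for towers of strongly Birkhoff Galois structures. Sufficient conditions for the reflectivity of coverings in dimension one were given by Janelidze and Kelly \cite{JK}. Reflections are constructed by descent in \cite{DA}, and the implication (P)$\Rightarrow$(N) can already be extracted from that article. Gran and Janelidze \cite{GJ} used semidirect products of cyclic groups to distinguish between normal extensions, coverings and extensions with a torsion-free kernel, and our examples in groups follow that idea. Iterated torsion theories in non-pointed categories are studied in \cite{CM}; we do not pursue this direction.

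\medskip
\noindent{\bf Structure of the article.}
Section 1 collects the results we quote. In Section 2 we attach to a higher extension a directed family of normal subobjects, which detects whether it is a covering. Theorem B is proved in Section 3, and Theorem A in Section 4. In Section 5 we replace protoadditivity by a necessary and sufficient condition in the description of composite reflections given in \cite[Section 6]{EG}, and we deduce Theorem C.

\section{Preliminaries}

Throughout, $\Ac$ is a descent-exact homological category; see \cite{BB} for the basic theory. Subcategories are full and replete. A \emph{normal} subobject is a kernel, and $K[f]$ denotes the kernel of $f$. Projectivity in $\Ac$ refers to normal epimorphisms.

\subsection*{Radicals}
We fix a (normal epi)-reflective subcategory $\Fc$ of $\Ac$ with reflector $F$, and write $T(X)$ for the kernel of the unit $X\to F(X)$. The subcategory $\Fc$ is closed under subobjects and finite limits, and each morphism $X\to Y$ maps $T(X)$ into $T(Y)$. If $N\leq T(X)$ is normal in $X$, then $F$ inverts $X\to X/N$, so that
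\begin{equation}\label{radquot}
T(X/N)=T(X)/N.
\end{equation}
The subcategory $\Fc$ is torsion-free if and only if $T$ is idempotent, and it is then admissible in the sense recalled below \cite[Theorem 1.6]{EG}. We assume neither property unless we say so.

\subsection*{Higher extensions}
Put $\Ext^0=\Ac$, and let $\Ext^1$ be the category of normal epimorphisms. For $n\geq1$, an \emph{$(n+1)$-fold extension} is a commutative square of $n$-fold extensions whose comparison morphism to the pullback is again an $n$-fold extension. This defines subcategories $\Ext^n$ of the homological categories $\Arr^n(\Ac)$ of $n$-cubes. An $(n+1)$-fold extension, viewed as an arrow, will also be called an \emph{extension in $\Ext^n$}. We use the following facts.
\begin{enumerate}
\item[(E1)] Extensions in $\Ext^n$ include the split epimorphisms. They are stable under composition and under pullback along arbitrary arrows of $\Ext^n$, such pullbacks being pointwise. If a composite $g\circ f$ in $\Ext^n$ is an extension, so is $g$.
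\item[(E2)] An arrow of $\Arr^n(\Ac)$ is an $(n+1)$-fold extension if and only if it is a normal epimorphism whose domain and kernel lie in $\Ext^n$.
\item[(E3)] Being an $n$-fold extension does not depend on the order of the $n$ directions.
\item[(E4)] Extensions in $\Ext^n$ are monadic extensions.
\end{enumerate}
For (E1), (E2) and (E4) see \cite{Ev} and \cite[4.4--4.8]{EG}; for (E3) see \cite{EGoV}.

For an $n$-cube $A$ with initial vertex $A_{\tp}$ and initial arrows $a_1,\dots,a_n$, put
\[
\K A=K[a_1]\cap\dots\cap K[a_n],
\]
with $\K A=A$ if $n=0$. This is a normal subobject of $A_{\tp}$. Write $\iota C$ for the arrow $C\to0$. The functor $\K$ is right adjoint to $\iota^n$. By (E2) and (E3), taking kernels in one direction after another turns an extension $f\colon A\to B$ in $\Ext^n$ into a short exact sequence
\begin{equation}\label{Kexact}
0\to\K f\to\K A\to\K B\to0.
\end{equation}
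If $A\in\Ext^n$ and $N\leq\K A$ is normal in $A_{\tp}$, we write $A/N$ for the cube obtained by replacing $A_{\tp}$ by $A_{\tp}/N$. By (E2), $A\to A/N$ is an extension in $\Ext^n$ with kernel $\iota^nN$, and $\K(A/N)=\K A/N$.

\subsection*{Galois structures}
Let $L$ be the reflector onto a subcategory $\Xc$ of $\Ext^n$. It is \emph{admissible} if, for every $A\in\Ext^n$ and every extension $X\to L(A)$ with $X\in\Xc$, the projection $X\times_{L(A)}A\to X$ is a reflection unit. An extension $f\colon A\to B$ is \emph{trivial} if $A\to B\times_{L(B)}L(A)$ is invertible. It is \emph{central} if its pullback along some extension is trivial, and \emph{normal} if its pullback along itself is trivial. In view of (E4), these are the usual notions.

\section{Cartesian covers}

\begin{definition}\label{defcov}
A \emph{cartesian cover} of $A\in\Ext^n$ is an extension $u\colon A'\to A$ in $\Ext^n$ such that $\K A'\to\K A$ is invertible. For a class $\Xc$ of objects of $\Ac$, the subcategory $\Cov^n(\Xc)$ of $\Ext^n$ consists of those $A$ for which there are cartesian covers
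\[
A\longleftarrow A'\longrightarrow A''
\]
with all vertices of $A''$ in $\Xc$.
\end{definition}

Cartesian covers are the discrete fibrations of \cite{RV}. For $n=0$ they are the isomorphisms, so $\Cov^0(\Fc)=\Fc$. They are stable under composition and pullback. In particular, any two cartesian covers of $A$ have a common refinement.

\begin{lemma}\label{covers}
Let $f\colon A\to B$ be an extension in $\Ext^n$. The cartesian covers $u\colon(A'\to E)\to(A\to B)$ of the object $f$ of $\Ext^{n+1}$ correspond to the pairs $(p,v)$, where $p\colon E\to B$ is an extension in $\Ext^n$ and $v\colon A'\to E\times_BA$ is a cartesian cover.
\end{lemma}
\begin{proof}
By (E1), the square $u$ is an $(n+2)$-fold extension exactly when its side $p$ and its comparison morphism $v$ are extensions. Since $K[v]$ is the intersection of the kernels of $A'\to E$ and $A'\to A$, we have $\K u=\K v$. Now apply \eqref{Kexact}.
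\end{proof}

For a cartesian cover $u\colon A'\to A$ we identify $\K A'$ with $\K A$ and put
\[
N_u=\K A\cap T(A'_{\tp}).
\]
Thus $T(\K A)\leq N_u\leq\K A$. If $u'$ factors through $u$, then $N_{u'}\leq N_u$, so the $N_u$ form a downward directed family. Likewise, an arrow $g\colon C\to A$ of $\Ext^n$ maps $N_{g^*u}$ into $N_u$. In the situation of Lemma \ref{covers} we have
\begin{equation}\label{step}
N_u=\K f\cap N_v.
\end{equation}

\begin{definition}
If the family $(N_u)_u$ has a least member, we denote it by $[A]_{\Fc}$ or $[A]$, and say that $[A]$ \emph{exists}.
\end{definition}

For $n=0$ we have $[A]=T(A)$. Every arrow $C\to A$ maps $[C]$ into $[A]$ when both exist. The next lemma is what allows us to do without condition (N).

\begin{lemma}\label{normality}
For every cartesian cover $u\colon A'\to A$, the subobject $N_u$ is normal in $A_{\tp}$.
\end{lemma}
\begin{proof}
Write $K=\K A$, $X=A_{\tp}$ and $X'=A'_{\tp}$. Let $p\colon E=X'/K\to B=X/K$ be the induced normal epimorphism. The quotients $X'\to E$ and $X\to B$ have the same kernel, so $X'=E\times_BX$ by protomodularity. The subobject $N_u$ is normal in $X'$, being an intersection of two kernels, and $q'\colon X'\to X'/N_u$ is a morphism over $E$.

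Pulling back a morphism over a base does not change its kernel. Hence the pullbacks of $q'$ along the two projections $E\times_BE\to E$ are normal epimorphisms with the same domain $(E\times_BE)\times_BX$ and the same kernel $N_u\leq K$. There is therefore a unique isomorphism between their codomains which commutes with them. It satisfies the unit and cocycle conditions, since these can be checked after composing with pullbacks of $q'$, which are epimorphisms. Thus $q'$ is a morphism of descent data for $p$. As $p$ is an effective descent morphism, $q'\cong p^*(q)$ for some $q\colon X\to Y$ over $B$. Then $K[q]=K[q']=N_u$.
\end{proof}

\begin{lemma}\label{invariance}
Let $A\in\Ext^n$ and let $A'\to A$ be a cartesian cover. If one of $[A]$, $[A']$ and $[\iota A]$ exists, then all three exist and are equal.
\end{lemma}
\begin{proof}
Every cartesian cover of $A$ is refined by one coming from $A'$, which settles the case of $A$ and $A'$. By Lemma \ref{covers}, a cartesian cover $u$ of $\iota A$ amounts to an object $E\in\Ext^n$ and a cartesian cover $v$ of $E\times A$. Taking $E=0$ gives all members of the family of $A$. For arbitrary $E$, the pullback $w$ of $v$ along $(0,1)\colon A\to E\times A$ satisfies $N_w\leq\K A\cap N_v=N_u$.
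\end{proof}

\begin{proposition}\label{detect}
An $n$-fold extension $A$ lies in $\Cov^n(\Fc)$ if and only if $N_u=0$ for some cartesian cover $u$ of $A$. Moreover, $A/N_u\in\Cov^n(\Fc)$ for every $A$ and every $u$.
\end{proposition}
\begin{proof}
Given a span as in Definition \ref{defcov}, the morphism $A'_{\tp}\to A''_{\tp}$ kills $T(A'_{\tp})$ and is monic on $\K A'$. Hence $N_u=0$ for its left leg $u$.

For the converse, call a cube \emph{split} if it underlies an $n$-fold iterated split epimorphism with chosen sections. Split cubes are preserved by all functors, and they are $n$-fold extensions by (E1). Every $n$-fold extension has a split cartesian cover. Indeed, view it as an arrow $f\colon X\to Y$ in one direction, and replace it by the projection $X\times_YX\to X$, split by the diagonal. This is a cartesian cover by Lemma \ref{covers} and (E3). It inherits any sections already present in the other directions, so we can treat the $n$ directions in turn.

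We may thus suppose that $N_u=0$, where $u\colon A'\to A$ and $A'$ is split. The pointwise unit $A'\to F(A')$ is a normal epimorphism whose kernel $T(A')$ is split. It is therefore an extension by (E2). It is a cartesian cover because $\K(T(A'))=N_u=0$. Hence $A\in\Cov^n(\Fc)$.

Finally, let $u\colon A'\to A$ be arbitrary and put $N=N_u$. The quotient $A/N$ is defined by Lemma \ref{normality}, and $A'/N\to A/N$ is a cartesian cover by cancellation. By \eqref{radquot}, the associated subobject is $(\K A/N)\cap(T(A'_{\tp})/N)=0$.
\end{proof}

\section{The tower of higher coverings}

\begin{proposition}\label{criterion}
The subcategory $\Cov^n(\Fc)$ is reflective in $\Ext^n$ if and only if $[A]$ exists for every $A\in\Ext^n$. The reflection is then $F_n(A)=A/[A]$, and $\Cov^k(\Fc)$ is reflective in $\Ext^k$ for all $k\leq n$.
\end{proposition}
\begin{proof}
If $[A]$ exists, then $A/[A]\in\Cov^n(\Fc)$ by Proposition \ref{detect}. An arrow from $A$ to an object $C$ of $\Cov^n(\Fc)$ maps $[A]$ into $[C]=0$, so it factors uniquely through $A/[A]$.

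Conversely, let $\eta\colon A\to C$ be a reflection into $\Cov^n(\Fc)$. Choose a cartesian cover $v$ of $C$ with $N_v=0$, and put $u=\eta^*v$. Then $\eta$ kills $N_u$. For any cartesian cover $w$ of $A$, the quotient $A\to A/N_w$ factors through $\eta$, whence $N_u\leq N_w$. The last assertion follows from Lemma \ref{invariance}.
\end{proof}

When $F_k$ exists, its units are extensions, so it preserves extensions by (E1). It thus defines a Galois structure $\Gamma_k$ on $\Ext^k$. For extensions $f\colon A\to B$ and $p\colon E\to B$ in $\Ext^k$ we then put
\[
M_p(f)=\K f\cap[E\times_BA].
\]
If $p'$ factors through $p$ by any arrow, then $M_{p'}(f)\leq M_p(f)$. By \eqref{step}, $M_p(f)$ is the least $N_u$ among the cartesian covers $u=(p,v)$ of $f$ with the given $p$. Consequently
\begin{equation}\label{minM}
[f]=\min_pM_p(f),
\end{equation}
either side existing if the other does.

\begin{lemma}\label{split}
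Suppose that $F_k$ exists, and let $f\colon A\to B$ be an extension in $\Ext^k$.
\begin{enumerate}
\item If $f$ is a split epimorphism, then $A/M_1(f)\cong B\times_{F_k(B)}F_k(A)$ canonically.
\item $f$ is $\Gamma_k$-normal if and only if $M_f(f)=0$. A split normal extension is trivial.
\item $f$ is $\Gamma_k$-central if and only if $f\in\Cov^{k+1}(\Fc)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $f$, the comparison morphism $A\to B\times_{F_k(B)}F_k(A)$ has kernel $\iota^kM_1(f)$. If $f$ is split, the naturality square is a split epimorphism from the unit of $A$ to the unit of $B$. By (E1) it is a $(k+2)$-fold extension, so the comparison morphism is a normal epimorphism. This gives (1).

It follows that $M_p(f)=0$ when $p^*f$ is trivial, and that the converse holds when $p$ factors through $f$. Taking $p=f$ gives the first part of (2). If $f$ is split, then $1_B$ factors through $f$, so $M_1(f)\leq M_f(f)$; this gives the second part. Since any $p$ can be refined to factor through $f$, the extension $f$ is central exactly when some $M_p(f)$ vanishes. Now (3) follows from \eqref{minM} and Proposition \ref{detect}.
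\end{proof}

\begin{theorem}\label{tower}
Suppose that $F$ is admissible and that $\Cov^n(\Fc)$ is reflective in $\Ext^n$. Then, for every $k\leq n$, the Galois structure $\Gamma_k$ exists and is admissible, and its central extensions are the objects of $\Cov^{k+1}(\Fc)$.
\end{theorem}
\begin{proof}
Only admissibility remains to be proved. Assume it for $\Gamma_k$, where $k<n$, and write $L=F_k$. Let $f\colon A\to B$ be an extension in $\Ext^k$, put $M=[f]$, and let $\bar f\colon A/M\to B$ be its reflection. Consider an extension $(c,d)\colon g\to\bar f$ in $\Ext^{k+1}$ whose domain $g\colon C\to D$ lies in $\Cov^{k+1}(\Fc)$. The pullback $g\times_{\bar f}f$ is
\[
h\colon Q=C\times_{A/M}A\longrightarrow D.
\]
The projection $h\to g$ is the quotient by $M\leq\K h$, so we must show that $[h]=M$. As $[g]=0$, we have $[h]\leq M$.

Choose an extension $p\colon E\to D$ which factors through $h$ and satisfies
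\[
M_p(g)=0,\qquad M_p(h)=[h],\qquad M_{d\circ p}(f)=M.
\]
Each requirement can be met separately: for the last one, pull back along $d$ an extension realising the minimum in \eqref{minM}. Each is preserved by refinement, so they can be met together.

Let $Q_E$ and $C_E$ be the pullbacks of $Q$ and $C$ along $p$, and $A_E$ the pullback of $A$ along $d\circ p$. Since $p$ factors through $h$, the projections $C_E\to E$ and $A_E\to E$ are split. Lemma \ref{split}(1) gives
\[
C_E=E\times_{L(E)}L(C_E),\qquad A_E/M=E\times_{L(E)}L(A_E).
\]
Moreover $L(A_E/M)=L(A_E)$, because $M\leq[A_E]$. The induced arrow $c_E\colon C_E\to A_E/M$ is a pullback of the comparison morphism $C\to D\times_B(A/M)$. Hence $c_E$ and $L(c_E)$ are extensions. The two displayed pullbacks show that $c_E$ is the pullback of $L(c_E)$ along $A_E/M\to L(A_E)$. Therefore
\[
Q_E=C_E\times_{A_E/M}A_E=L(C_E)\times_{L(A_E)}A_E.
\]
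Since $\Gamma_k$ is admissible, the composite $Q_E\to C_E\to L(C_E)$ is a reflection unit. It kills $M$, so $M\leq[Q_E]$. We conclude that $M\leq\K h\cap[Q_E]=M_p(h)=[h]$.
\end{proof}

Together with Theorem \ref{tower}, the following result proves Theorem B.

\begin{theorem}\label{projectives}
If $\Ac$ has enough projectives, then $\Cov^n(\Fc)$ is reflective in $\Ext^n$ for every $n$.
\end{theorem}
\begin{proof}
We first recall why each $\Ext^k$ has enough projectives with respect to its extensions. Assume this for $k$. Given an extension $f\colon A\to B$ in $\Ext^k$, choose extensions $p\colon P_0\to B$ and $P_1\to P_0\times_BA$ with projective domains. Then $(P_1\to P_0)\to f$ is an extension in $\Ext^{k+1}$. Its domain is projective: one first lifts on $P_0$, and then on $P_1$ along the comparison morphism.

Now suppose that $F_k$ exists. The extension $p$ above factors through every extension with codomain $B$. Thus $M_p(f)$ is the minimum in \eqref{minM}, and $F_{k+1}$ exists by Proposition \ref{criterion}.
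\end{proof}

\begin{remark}\label{birkhoff}
Let $\Bc$ be a Birkhoff subcategory of a semi-abelian category. Its higher central extensions are reflective in all dimensions \cite{EGV,Ev}. By induction, Lemma \ref{split}(3) identifies them with the objects of the categories $\Cov^n(\Bc)$. In particular $[A]_{\Bc}$ always exists, and it is the object denoted by $[A]_{n,\Bc}$ in \cite{EG}.
\end{remark}

The next proposition explains why coverings cannot be replaced by normal extensions in Theorem B.

\begin{proposition}\label{normalD}
If the $\Gamma_0$-normal extensions form an admissible reflective subcategory of $\Ext^1$, then every covering is normal and $F$ satisfies \textup{(D)}.
\end{proposition}
\begin{proof}
By Lemma \ref{split}(2), normal extensions are pullback-stable and include the trivial ones. Let $\eta\colon f\to\bar f$ be the reflection of a covering $f$. Identities are normal extensions, so $\eta$ is invertible on codomains. Choose $p$ such that $p^*f$ is trivial. Admissibility, applied to $p^*\bar f\to\bar f$, says that $p^*\eta$ is a reflection unit. Its domain is normal, so $p^*\eta$ is invertible, and hence so is $\eta$.

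Now let $f$ be a split epimorphism with kernel $K$, and let $p$ be any extension with the same codomain. The split covering $f/M_p(f)$ is normal, hence trivial, and so $M_1(f)=M_p(f)$. By Lemma \ref{split}(1), $F(p^*f)$ and $F(f)$ have the same kernel $K/M_p(f)$. Protomodularity gives (D).
\end{proof}

We end the section by showing that the hypothesis of Theorem \ref{projectives} cannot be omitted.

\begin{example}\label{VW}
Let $\Vc$ be the semi-abelian variety of groups $G$ equipped with an idempotent endomorphism $e$ whose image is abelian. Let $\Wc$ be the subvariety defined by $e(x)^2=1$. Let $T(G)$ be the least normal subgroup such that $G/T(G)$ has no element of order two. It is fully invariant. Groups without elements of order two are closed under extensions, so $T$ is idempotent. It thus defines torsion theories in $\Vc$ and in $\Wc$.

Consider the sign homomorphism $\sigma\colon S_3\to C_2$, with kernel $C_3$. We equip $C_2$ with $e=1$, and $S_3$ with the retraction onto a subgroup of order two. Then $\sigma$ lies in $\Wc$.

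In $\Vc$, we may pull $\sigma$ back along $p\colon\Z\to C_2$, where $e=1$ on $\Z$. The resulting group $C_3\rtimes\Z$ has no element of order two, so $M_p(\sigma)=0$.

For a surjection $p\colon E\to C_2$ in $\Wc$, on the other hand, we always have $M_p(\sigma)=C_3$. Indeed, if $p(y)\neq1$, then $x=e(y)$ has order two and $p(x)\neq1$. For distinct transpositions $\tau$ and $\tau'$, the elements $(x,\tau)$ and $(x,\tau')$ of $E\times_{C_2}S_3$ have order two, and their product generates $C_3$.
\end{example}

\begin{example}\label{sheaves}
Let $S=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. Let $\Ac$ be the category of sheaves of $\Vc$-algebras on $S$ whose stalk at $\infty$ lies in $\Wc$. The functor $G\mapsto e(G)$ from $\Vc$ to abelian groups is left adjoint to $H\mapsto(H,1_H)$, so $\Wc$ is closed under colimits in $\Vc$. Hence $\Ac$ is closed under colimits, finite limits, subobjects and quotients in the category of all sheaves of $\Vc$-algebras, and it is semi-abelian. It is accessible, as a pseudo-pullback of accessible functors \cite{MP}, and therefore locally presentable.

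The radical $T$ of Example \ref{VW} commutes with filtered colimits, since it comes from the reflection onto a quasivariety. Sheafifying it gives a radical on $\Ac$ which is computed on stalks. This radical is idempotent and so defines a torsion theory.

Let $f$ be the morphism of constant sheaves induced by $\sigma$. For $m\in\mathbb N$, cover its codomain by the sheaf which is $\Z$ on the clopen set $\{m\}$ and is constant with value $C_2$ on the complement. For this cover $p$, the stalk of $M_p(f)$ at $m$ is trivial. So if $[f]$ existed, it would be a subsheaf of the constant sheaf $C_3$ with trivial stalks on the dense subset $\mathbb N$, and hence zero. However, every $M_p(f)$ has stalk $C_3$ at $\infty$, by Example \ref{VW}. Thus $[f]$ does not exist, and $\Cov^n(\Fc)$ is not reflective in $\Ext^n$ for any $n\geq1$.
\end{example}

\section{Derived torsion theories}

By a \emph{pseudovariety} we mean a subcategory of $\Ac$ closed under finite products, subobjects and normal quotients. In this section, $\Bc$ is a pseudovariety containing $\Fc$. It need not be reflective.

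\begin{definition}
The reflector $F$ is \emph{locally protoadditive on $\Bc$} if $[f]$ exists and equals $T(K[f])$ for every normal epimorphism $f$ between objects of $\Bc$.
\end{definition}

By Lemma \ref{split}(1), $F$ preserves the split short exact sequence determined by a split epimorphism $f$ exactly when $M_1(f)=T(K[f])$. Moreover, every extension becomes split when pulled back along itself. So for $\Bc=\Ac$ this definition agrees with the one in the introduction. Also, if the restriction of $F$ to $\Bc$ is protoadditive, then $M_f(f)=T(K[f])$ for every extension $f$ in $\Bc$, and $F$ is locally protoadditive on $\Bc$.

\begin{lemma}\label{inside}
Suppose that $F$ is locally protoadditive on $\Bc$, and let $K$ be normal in $Y\in\Bc$. There is a normal epimorphism $\varphi\colon X\to Y$ with $X\in\Bc$ and $K\cap T(X\times_{Y/K}Y)=T(K)$.
\end{lemma}
\begin{proof}
Take an extension $E\to Y/K$ with $K\cap T(E\times_{Y/K}Y)=T(K)$. After refinement it factors through a normal epimorphism $\psi\colon E\to Y$. Put $J=T(E)\cap K[\psi]$. Then $X=E/J$ embeds in $F(E)\times Y$, so it lies in $\Bc$. The morphism $(1,\psi)\colon E\to E\times_{Y/K}Y$ maps $J$ onto $J\times0$, which is therefore contained in $T(E\times_{Y/K}Y)$. Hence $F$ inverts $E\times_{Y/K}Y\to X\times_{Y/K}Y$. The morphisms from $K$ to the reflections of these two objects thus have the same kernel.
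\end{proof}

The key point is that this condition in dimension one propagates to all dimensions.

\begin{proposition}\label{propagation}
For each $n\geq1$, the following conditions are equivalent:
\begin{enumerate}
\item $F$ is locally protoadditive on $\Bc$;
\item $[A]$ exists and equals $T(\K A)$ for every $A\in\Cov^n(\Bc)$.
\end{enumerate}
When they hold, $\Cov^n(\Fc)=\{A\in\Cov^n(\Bc)\mid\K A\in\Fc\}$, and this subcategory is reflective in $\Cov^n(\Bc)$, with reflection $A\mapsto A/T(\K A)$.
\end{proposition}
\begin{proof}
To deduce (1) from (2), apply Lemma \ref{invariance} to $\iota^{n-1}f$.

Assuming (1), we prove (2) by induction, starting from the trivial case $n=0$. By Lemma \ref{invariance} it suffices to consider an $n$-fold extension whose vertices lie in $\Bc$. View it as an extension $f\colon A\to B$ in $\Ext^{n-1}$ and put $K=\K f$. Apply Lemma \ref{inside} to $K\leq Y=A_{\tp}$, obtaining $\varphi\colon X\to Y$.

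Let $E$ be the cube obtained from $A$ by replacing $A_{\tp}$ by $X$ and composing the initial arrows with $\varphi$. We claim that $E\to A$ is an extension in $\Ext^{n-1}$. This follows by induction on the dimension of $A$. If $A=(A^1\to A^0)$, then $E$ is a composite $E^1\to A^1\to A^0$ of extensions, so $E\in\Ext^{n-1}$. The normal epimorphism $E\to A$ has kernel $\iota^{n-1}K[\varphi]$, and (E2) applies.

Form the pullback $Q=E\times_BA$. Its vertices lie in $\Bc$, so $[Q]=T(\K Q)$ by the induction hypothesis. By Lemma \ref{covers} and \eqref{step}, some cartesian cover $u$ of $f$ has $N_u=K\cap T(\K Q)$. By \eqref{Kexact}, the object $\K B=\K A/K$ embeds in $Y/K$. Therefore
\[
\K Q=\K E\times_{\K B}\K A\ \leq\ X\times_{Y/K}Y,
\]
compatibly with the inclusions of $K$. It follows that
\[
N_u\leq K\cap T(X\times_{Y/K}Y)=T(K).
\]
Since $T(K)$ is a lower bound for the whole family, $[f]=T(K)$.

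The last assertions follow from Proposition \ref{detect} and the first paragraph of the proof of Proposition \ref{criterion}.
\end{proof}

For the rest of the section, $(\Tc,\Fc)$ is a torsion theory in $\Ac$. The next three theorems make up Theorem A.

\begin{theorem}\label{derived}
The class $\Fh$ of normal quotients of objects of $\Fc$ is a pseudovariety on which $F$ is locally protoadditive. For $\Bc=\Fh$, and for every other pseudovariety $\Bc\supseteq\Fc$ with this property, the pair
\[
\bigl(\iota^n(\Tc\cap\Bc),\ \Cov^n(\Fc)\bigr)
\]
is a torsion theory in $\Cov^n(\Bc)$ for all $n\geq1$. An object $A$ of $\Cov^n(\Bc)$ is torsion-free if and only if $\K A\in\Fc$.
\end{theorem}
\begin{proof}
Normal epimorphisms are stable under finite products, pullbacks and composition, so $\Fh$ is a pseudovariety. Let $f\colon A\to B$ be an extension in $\Fh$ with kernel $K$, and choose a normal epimorphism $p\colon E\to B$ with $E\in\Fc$. The subobject $T(E\times_BA)$ maps to zero in $E$, so it is contained in $K$. By idempotency it is contained in $T(K)$. Thus $M_p(f)=T(K)$, which proves the first assertion.

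Let $A\in\Cov^n(\Bc)$. Then $\K A\in\Bc$, and by Proposition \ref{propagation}
\[
0\to\iota^nT(\K A)\to A\to A/T(\K A)\to0
\]
is a short exact sequence in $\Cov^n(\Bc)$ of the required form. If $X\in\Tc$ and $C\in\Cov^n(\Fc)$, an arrow $\iota^nX\to C$ corresponds to an arrow $X\to\K C$. This is zero because $\K C\in\Fc$. The last assertion is part of Proposition \ref{propagation}.
\end{proof}

\begin{theorem}\label{exact}
For each $n\geq1$, the following conditions are equivalent:
\begin{enumerate}
\item $F$ is locally protoadditive on $\Ac$;
\item $\Cov^n(\Fc)$ is a torsion-free subcategory of $\Ext^n$.
\end{enumerate}
When they hold, so does \textup{(N)}. Moreover, for every $k$ the Galois structure $\Gamma_k$ exists and is admissible, and $\Cov^k(\Fc)=\{A\in\Ext^k\mid\K A\in\Fc\}$.
\end{theorem}
\begin{proof}
Since $\Cov^k(\Ac)=\Ext^k$, Theorems \ref{derived} and \ref{tower} show that (1) implies (2) and the statements about $\Gamma_k$ and $\Cov^k(\Fc)$. If $K$ is normal in $Y$, then (1) gives $T(K)=[Y\to Y/K]$, and this is normal in $Y$ by Lemma \ref{normality}.

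Assume (2). By Proposition \ref{criterion}, $[A]$ exists for every $A\in\Ext^n$, and the torsion part of $A$ is $\iota^n[A]$. The arrow $\iota^n[A]\to\iota^nF([A])$ has its codomain in $\Cov^n(\Fc)$, so it is zero. Thus $[A]$ is a torsion subobject of $\K A$, and $[A]\leq T(\K A)$. The opposite inclusion always holds, and Proposition \ref{propagation} gives (1).
\end{proof}

\begin{theorem}\label{normalcase}
The following conditions are equivalent:
\begin{enumerate}
\item $F$ is protoadditive;
\item for every $n\geq1$, the subcategory $\Cov^n(\Fc)$ is torsion-free in $\Ext^n$ and consists of the $\Gamma_{n-1}$-normal extensions;
\item the $\Gamma_0$-normal extensions form a torsion-free subcategory of $\Ext^1$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. By Theorem \ref{exact}, we only need to show that each $f\colon A\to B$ in $\Cov^n(\Fc)$ is normal. The first projection of $\K A\times_{\K B}\K A$ is a split epimorphism with kernel $\K f\in\Fc$. Hence
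\[
M_f(f)=\K f\cap T(\K A\times_{\K B}\K A)=T(\K f)=0,
\]
and Lemma \ref{split}(2) applies. The implication $(2)\Rightarrow(3)$ is the case $n=1$.

$(3)\Rightarrow(1)$. Let $f\colon A\to B$ be an extension with $K[f]\in\Fc$. In the short exact sequence $0\to\iota K[f]\to f\to1_B\to0$ both ends are normal extensions. Torsion-free subcategories are closed under extensions, so $f$ is normal. Since normal extensions are coverings, and coverings have their kernels in $\Fc$, the three classes coincide. In particular, (N) holds by Theorem \ref{exact}.

Now let $f\colon A\to B$ be any split epimorphism, with kernel $K$. Then $A/T(K)\to B$ is split and has kernel $F(K)$. It is therefore normal, and trivial by Lemma \ref{split}(2). By \eqref{radquot} this means that $K\cap T(A)=T(K)$, as required.
\end{proof}

\begin{examples}
\begin{enumerate}
\item \emph{Every torsion theory of groups is locally protoadditive.} This is clear if $\Fc=\{0\}$. Otherwise $\Fc$ contains $\Z$ or a group $C_p$ of prime order. Being closed under extensions, it then contains all finitely generated torsion-free nilpotent groups, or all finite $p$-groups. Free groups are residually in each of these classes, so they lie in $\Fc$. Hence $\Fh$ is the category of all groups, and Theorem \ref{derived} gives torsion theories in all the categories $\Ext^n$.

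For torsion-free groups in the usual sense, (P) and (D) both fail. The reflector sends the split epimorphism $\Z\rtimes C_2\to C_2$ from the infinite dihedral group to $0\to0$. It fixes its pullback $\Z\rtimes\Z\to\Z$ along $\Z\to C_2$, which is not invertible.

\item \emph{Local protoadditivity can fail in a variety.} In the variety $\Wc$ of Example \ref{VW} we have $[\sigma]=C_3$ and $T(C_3)=0$. So for every $n\geq1$ the category $\Cov^n(\Fc)$ is reflective and admissible in $\Ext^n$, but not torsion-free there. Thus $\Cov^n(\Fh)$ cannot be replaced by $\Ext^n$ in Theorem A(1).

\item \emph{Without descent-exactness, \textup{(P)} does not imply \textup{(N)}.} Consider the diagrams $V_1\xrightarrow{\alpha}V_2\xrightarrow{\beta}V_3$ of vector spaces over a field $k$ in which $\beta\alpha v=0$ implies $\alpha v=0$. They form an additive homological category. The idempotent radical $T(V)=(V_1,\alpha V_1,V_3)$ defines a torsion theory with an additive reflector. Let $A=(k=k=k)$, and let $K$ be the kernel of $A\to(k,0,0)$. Then $T(K)=(0,0,k)$ is not normal in $A$, because $(k=k\to0)$ does not embed in any object of the category.
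\end{enumerate}
\end{examples}

\section{Birkhoff hulls and Hopf formulae}

From now on $\Ac$ is semi-abelian, and $\Fc$ is again an arbitrary (normal epi)-reflective subcategory. When $\Fc$ lies in a Birkhoff subcategory $\Bc$ and the reflector $\Bc\to\Fc$ is admissible and protoadditive, the higher central extensions are described in \cite[Theorem 6.4]{EG}; see also \cite{DEG,DA}. We can now say exactly when the reflection has the form found there.

\begin{theorem}\label{composite}
Let $\Bc$ be a Birkhoff subcategory containing $\Fc$, and let $n\geq1$. Then $F$ is locally protoadditive on $\Bc$ if and only if, for every $A\in\Ext^n$, the subobject $[A]_{\Fc}$ exists and
\[
[A]_{\Fc}/[A]_{\Bc}=T\bigl(\K A/[A]_{\Bc}\bigr).
\]
In this case $A\in\Cov^n(\Fc)$ if and only if $A$ is $\Bc$-central and $\K A\in\Fc$. If, moreover, $\Fc$ is admissible in $\Bc$, then all the $\Gamma_k$ are admissible.
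\end{theorem}
\begin{proof}
If $F$ is locally protoadditive on $\Bc$, compose the reflection $A\mapsto A/[A]_{\Bc}$ of Remark \ref{birkhoff} with that of Proposition \ref{propagation}. By Proposition \ref{criterion} the composite is $A\mapsto A/[A]_{\Fc}$, which gives the formula. Conversely, for $A\in\Cov^n(\Bc)$ the formula is condition (2) of Proposition \ref{propagation}. That proposition also gives the description of $\Cov^n(\Fc)$. Finally, admissible reflections compose, so Theorem \ref{tower} applies.
\end{proof}

With enough projectives there is a canonical choice of $\Bc$, the \emph{Birkhoff hull} of $\Fc$.

\begin{lemma}\label{hull}
If $\Ac$ has enough projectives, then $\Fh$ is the least Birkhoff subcategory containing $\Fc$. Its reflector agrees with $F$ on projective objects.
\end{lemma}
\begin{proof}
As before, $\Fh$ is a pseudovariety, and it is contained in every Birkhoff subcategory containing $\Fc$. Let $p\colon P\to X$ be a normal epimorphism with $P$ projective. The image $N$ of $T(P)$ is normal in $X$, since $\Ac$ is semi-abelian, and $X/N$ is a quotient of $F(P)$. Consider $g\colon X\to Y$, where $Y$ is a quotient of some $Z\in\Fc$. Then $g\circ p$ lifts to $Z$, so it kills $T(P)$. Hence $g$ kills $N$, and $X/N$ is the reflection of $X$ in $\Fh$. For projective $X$, take $p=1_X$.
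\end{proof}

Assume that $\Ac$ has enough projectives. An \emph{$n$-fold projective presentation} of $G$ is an $n$-fold extension $P$ whose terminal vertex is $G$ and whose other vertices are projective. Let $\Bc$ be a Birkhoff subcategory with radical $V$. We recall from \cite{Ev} that
\[
H_{n+1}(G,\Bc)=\frac{\K P\cap V(P_{\tp})}{[P]_{\Bc}}
\]
is an invariant of $G$: there are morphisms over $G$ between any two presentations, and parallel ones induce the same morphism on these quotients. By Theorem \ref{projectives} we may form the corresponding quotient for $\Fc$:
\[
\pi_n(G,\Fc)=\frac{\K P\cap T(P_{\tp})}{[P]_{\Fc}}.
\]
The notation is that of \cite{DA}, where such formulae describe the higher fundamental groups of reflectors satisfying (D). The following theorem contains Theorem C.

\begin{theorem}\label{hopf}
Let $\Ac$ be semi-abelian with enough projectives, and let $n\geq1$.
\begin{enumerate}
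\item For every (normal epi)-reflective subcategory $\Fc$, the object $\pi_n(G,\Fc)$ is a quotient of $H_{n+1}(G,\Fh)$ which does not depend on $P$.
\item If $\Fc$ is torsion-free in some Birkhoff subcategory of $\Ac$, then
\[
\pi_n(G,\Fc)\cong F\bigl(H_{n+1}(G,\Fh)\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\Bc=\Fh$ and $H=H_{n+1}(G,\Bc)$. By Lemma \ref{hull} the two Hopf formulae have the same numerator. Since $V\leq T$, we have $[P]_{\Bc}\leq[P]_{\Fc}$. Thus $\pi_n(G,\Fc)$ is the quotient of $H$ by $[P]_{\Fc}/[P]_{\Bc}$. Morphisms $P\to P'$ and $P'\to P$ of presentations over $G$ induce mutually inverse isomorphisms on $H$, and they respect $[-]_{\Fc}$. This proves (1).

Under the hypothesis of (2), $T$ is idempotent on $\Bc$. The first paragraph of the proof of Theorem \ref{derived} uses nothing more, so $F$ is locally protoadditive on $\Bc$. By Theorem \ref{composite},
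\[
[P]_{\Fc}/[P]_{\Bc}=T(Y),\qquad\text{where }Y=\K P/[P]_{\Bc}\in\Bc.
\]
Now $H$ is the kernel of the canonical morphism $Y\to F(P_{\tp})$, so $T(Y)\leq H\leq Y$. Applying $T$ and using idempotency, we find $T(Y)=T(H)$. Therefore $\pi_n(G,\Fc)=H/T(H)$.
\end{proof}

\begin{remark}
Suppose that $\Ac$ is monadic over sets. Then $H_{n+1}(-,\Fh)$ is the $n$th Barr--Beck derived functor of the reflector onto $\Fh$ \cite{EGV}. By Lemma \ref{hull} it is also the $n$th derived functor of $F$, with homology taken in $\Ac$. So the Hopf formula of a torsion theory computes the derived functor of its reflector at $G$ exactly when the value of that derived functor is torsion-free.
\end{remark}

\begin{example}
Let $\Fc$ be the quasivariety of torsion-free soluble groups of derived length at most $d$, where $d\geq2$. It is torsion-free in the variety $\Bc$ of all soluble groups of derived length at most $d$. Free soluble groups are torsion-free, so $\Fh=\Bc$. The infinite dihedral group shows, as in Section 4, that $\Bc\to\Fc$ is not protoadditive and that $F$ does not satisfy (D). The results of \cite{EG} and \cite{DA} therefore do not apply.

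By Theorem \ref{composite}, the whole tower nevertheless exists and is admissible. An $n$-fold extension $A$ of groups is a covering exactly when it is $\Bc$-central and the group $\K A$ is torsion-free. By Theorem \ref{hopf}, $\pi_n(G,\Fc)$ is the quotient of the abelian group $H_{n+1}(G,\Bc)$ by its torsion subgroup.
\end{example}

\end{document}
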